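\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,indentfirst,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sex}[sthm]{Example}
\newtheorem{sdef}[sthm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mbn}{\mathbb{N}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbf}{\mathbb{F}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\fte}{Fte}
\DeclareMathOperator{\ufte}{uFte}
\DeclareMathOperator{\hsl}{HSL}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
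\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title{A necessary and sufficient condition for\\ uniform Frobenius test exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(R,\mfm)$ be a local ring of dimension $d$ and prime characteristic $p$. Call a Frobenius action eventually split if $F^e$ factors through $F^{e+1}$ for some $e$. We prove that the parameter ideals of all finite free local $R$-algebras have a common Frobenius test exponent over $R$ if and only if Frobenius is eventually split on the complex $\tau^{<d}\mathbf{R}\Gamma_\mfm(R)$. This condition bounds the usual Frobenius test exponents of $R$ and of all power series rings over $R$. Conversely, if $\fte(R[[t_1,\dots,t_4]])$ is finite, then Frobenius is eventually split on $H^j_\mfm(R)$ for every $j<d$, and this is an equivalence when at most one of these modules is not nilpotent. Along the way we show, in any characteristic, that every finite free complex of length $d$ with finite length homology is a direct summand of the Koszul complex on a system of parameters of a finite free algebra.
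\end{abstract}

\section*{Introduction}

Let $(R,\mfm)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$. An element $u$ lies in the Frobenius closure of an ideal $I$ when $u^{p^e}\in I^{[p^e]}$ for some $e$. The \textbf{Frobenius test exponent} $\fte(R)$ is the least $e$ which decides this for all parameter ideals at once, and is $\infty$ if there is none. Some restriction on the ideals is needed: by a theorem of Brenner \cite{B}, no single exponent works for all ideals in the cone over a supersingular elliptic curve.

Finiteness of $\fte(R)$ was proved for Cohen-Macaulay rings by Katzman and Sharp \cite{KS}, for generalized Cohen-Macaulay rings by Huneke, Katzman, Sharp and Yao \cite{HKSY}, and for weakly F-nilpotent rings by Quy \cite{Q}. Maddox \cite{M} unified these results by treating the rings whose lower local cohomology has finite length modulo Frobenius nilpotents, and asked which rings have $\fte(R)<\infty$. See \cite{HQ26} for recent bounds. All of these theorems give sufficient conditions, and each asks that the lower local cohomology be small. The known lower bound for $\fte(R)$, the Hartshorne-Speiser-Lyubeznik number \cite{HQ19}, is always finite, so it does not suggest what a necessary condition might be.

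We show that the relevant property is a splitting. If $X$ is a module or a complex with a Frobenius action $f$, let $\spl(X)$ be the least $e$ such that $f^e:X\to F^e_*X$ factors through $f^{e+1}:X\to F^{e+1}_*X$ in the derived category. We say $X$ is \textbf{eventually split} if such an $e$ exists. We apply this to
\[T_R=\tau^{<d}\mathbf{R}\Gamma_\mfm(R),\]
the complex whose cohomology is the lower local cohomology of $R$. To obtain an exact criterion we test parameter ideals in all finite free local $R$-algebras $\Lambda$. The \textbf{universal Frobenius test exponent} $\ufte(R)$ is the least exponent that works for all the $R$-modules $\Lambda/\mfq$, where $\mfq\subset\Lambda$ is a parameter ideal (Definition \ref{ufte}). Taking $\Lambda=R$ shows that $\fte(R)\le\ufte(R)$. Write $h=\hsl(H^d_\mfm(R))$, a finite number.

\begin{thmA}[Theorem \ref{the condition}]
For every local ring $R$ of characteristic $p$,
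\[\max\{\spl(T_R),\,h\}\ \le\ \ufte(R)\ \le\ \spl(T_R)+h.\]
In particular, $\ufte(R)<\infty$ if and only if $T_R$ is eventually split.
\end{thmA}

Thus a uniformity statement about infinitely many ideals is equivalent to the existence of one morphism. The usual invariant also forces splittings, once four variables are adjoined.

\begin{thmB}[Theorem \ref{power series} and Corollary \ref{one degree}]
For every local ring $R$ of characteristic $p$, every $j<d$ and every $n\ge4$,
\[\spl(H^j_\mfm(R))\ \le\ \fte(R[[t_1,\dots,t_n]])\ \le\ \spl(T_R)+h.\]
If Frobenius is nilpotent on $H^i_\mfm(R)$ for all $i<d$ other than $j$, then $\fte(R[[t_1,\dots,t_n]])<\infty$ if and only if $H^j_\mfm(R)$ is eventually split.
\end{thmB}

Nothing is assumed here about the size of $H^j_\mfm(R)$. As applications, we extend Maddox's theorem to $\ufte$ and to power series rings, and we prove that finiteness of $\ufte$ is an open condition for F-finite equidimensional rings. The necessary condition turns Brenner's example into an equidimensional ring with $\fte=\infty$. It also shows that the property $\fte=0$ does not deform, which answers a question of Quy and Shimomoto \cite{QS}. We do not obtain a criterion for $\fte(R)$ itself, with no extension of $R$ allowed, and we prove the equivalence in Theorem B only under the hypothesis of Corollary \ref{one degree}.

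The main new tool is a way of turning arbitrary matrices and complexes into systems of parameters. It gives a result of independent interest, Theorem \ref{structure}, which has the following special case. Over a Cohen-Macaulay local ring, every module of finite length and finite projective dimension is a direct summand of a module with a finite filtration by copies of $R/\mfq$, for a single parameter ideal $\mfq$.\\

\noindent\textbf{Notation and conventions:} We fix a Noetherian local ring $(R,\mfm,k)$ of dimension $d$, which has characteristic $p>0$ except in Section \ref{short section}. We also fix a system of parameters $\ul x=x_1,\dots,x_d$ which is filter regular, meaning that $x_i$ lies in no associated prime of $R/(x_1,\dots,x_{i-1})$ other than $\mfm$. Such systems exist by prime avoidance. Parameter ideals are generated by full systems of parameters, and $0\in\mbn$. For a matrix or vector $A$ and $q=p^e$, we write $A^{[q]}$ for the result of raising every entry to the $q$th power.

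Upper and lower indices on complexes are related by $G_i=G^{-i}$. A \textbf{perfect complex} $Q$ is a bounded complex of finitely generated free modules, and $Q^*=\Hom_R(Q,R)$. We write $[X,Y]$ for the module of morphisms in the derived category $D(R)$. When $X$ is a bounded above complex of free modules, these are the homotopy classes of chain maps. The Koszul complex on a sequence $\ul y$ in a ring $\Lambda$ is $K(\ul y;\Lambda)$.

\section{Background}
\subsection{Frobenius test exponents of modules}

For a module or complex $X$, let $X_e=F^e_*X$ be its restriction of scalars along the $e$th iterate of Frobenius. If $M$ is an $R$-module and $u\in M$, write $u^{p^e}$ for $u\otimes1\in M\otimes_RR_e$.

\begin{sdef}
Let $M$ be a finitely generated $R$-module. Then $\fte_R(M)$ is the least $e\in\mbn$ with the following property: if $u\in M$ and $u^{p^n}=0$ for some $n$, then $u^{p^e}=0$.
\end{sdef}

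This number is finite because $M$ is Noetherian, and it can only decrease on passing to a direct summand. In this notation, $\fte(R)$ is the supremum of $\fte_R(R/\mfq)$ over the parameter ideals $\mfq$ of $R$. It is unchanged by completion, since the parameter ideals of $\widehat R$ are the extensions of those of $R$.

\begin{sdef}\label{ufte}
The \textbf{universal Frobenius test exponent} of $R$ is
\[\ufte(R)=\sup\fte_R(\Lambda/\mfq)\in\mbn\cup\{\infty\},\]
where $\Lambda$ runs over the commutative local $R$-algebras which are finitely generated and free as $R$-modules, and $\mfq$ runs over the parameter ideals of $\Lambda$.
\end{sdef}

\begin{srmk}
The definition uses the Frobenius of $R$, and not that of $\Lambda$. The latter could not give a uniform bound, because of the algebras $k[t]/(t^n)$ over a field. Corollary \ref{intrinsic} describes $\ufte(R)$ without reference to algebras.
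\end{srmk}

\subsection{Local cohomology}

A \textbf{Frobenius complex} is a complex $X$ of $R$-modules with an additive chain map $f:X\to X$ such that $f(r\xi)=r^pf(\xi)$. The iterates of $f$ give $R$-linear chain maps $f^n:X_e\to X_{e+n}$, and each $X_e$ is again a Frobenius complex. A module with a Frobenius action is regarded as a Frobenius complex in degree $0$.

If $H$ is an Artinian module with a Frobenius action, let $0^F_H$ be the submodule of elements killed by some power of $f$. By \cite{HS} and \cite{L}, a single power $f^e$ kills $0^F_H$. The least such $e$ is $\hsl(H)$.

The \v{C}ech complex $C$ of $R$ on $\ul x$ is a Frobenius complex, and so is its subcomplex
\[T=T_R=\tau^{<d}C=\left(C^0\to\cdots\to C^{d-2}\to\ker(C^{d-1}\to C^d)\right).\]
Since $C_e$ represents $\mathbf{R}\Gamma_\mfm(R_e)$, the system $T\to T_1\to T_2\to\cdots$ in $D(R)$ does not depend on $\ul x$. The Frobenius structure on the dual truncation was used by Bhatt, Ma and Schwede \cite{BMS} to study F-injective rings. The next lemma relates $T$ to Frobenius closure.

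\begin{slem}\label{truncation}
Let $Q$ be a perfect complex with $Q^i=0$ for $i>d$, and let $e\in\mbn$.
\begin{enumerate}[label=\alph*)]
\item There is an exact sequence $0\to[Q,T_e]\to[Q,C_e]\to\Hom_R(Q^d,H^d_\mfm(R)_e)$.
\item If $Q$ has finite length cohomology, the projection $C\to R$ induces $[Q,C_e]\simeq[Q,R_e]$.
\end{enumerate}
These maps commute with Frobenius.
\end{slem}

\begin{proof}
Put $H=H^d_\mfm(R)_e$ and apply $[Q,-]$ to the triangle $T_e\to C_e\to H[-d]$. As $Q^{d+1}=0$, we have $[Q,H[-d-1]]=0$ and $[Q,H[-d]]\subset\Hom_R(Q^d,H)$. This proves a). The kernel of $C_e\to R_e$ is a bounded complex whose terms are sums of modules on which some $x_i$ acts invertibly. In the situation of b), each localization $Q_{x_i}$ is split exact, so there are no nonzero morphisms from $Q$ to any shift of this kernel.
\end{proof}

We use two more standard facts.

\begin{sprop}[{\cite[Proposition 3.4]{NS}; see also \cite{QS}}]\label{NS}
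For $0\le j\le d$ there is an isomorphism $H^j_\mfm(R)\simeq H^0_\mfm(H^j_{(x_1,\dots,x_j)}(R))$ which commutes with Frobenius.
\end{sprop}

\begin{sprop}\label{compact}
Consider a system of equations $\sum_\lambda\varphi_{i\lambda}(\xi_\lambda)=b_i$, in which each unknown $\xi_\lambda$ ranges over an Artinian module, the maps $\varphi_{i\lambda}$ are $R$-linear, and each equation involves finitely many unknowns. If every finite subsystem has a solution, then so does the whole system.
\end{sprop}

\begin{proof}
Artinian modules are linearly compact in the discrete topology, and a product of linearly compact modules is linearly compact \cite{Z}. The solution sets of the individual equations are closed cosets in such a product, and they have the finite intersection property.
\end{proof}

\section{Short complexes and Koszul complexes}\label{short section}

In this section $R$ may have any characteristic. We borrow the following term from \cite{IMW}.

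\begin{sdef}
A \textbf{short complex} is a perfect complex $0\to G_d\to\cdots\to G_0\to0$ whose homology has finite length.
\end{sdef}

If $\Lambda$ is a finite free local $R$-algebra and $\ul y$ is a system of parameters of $\Lambda$, then $K(\ul y;\Lambda)$ is a short complex over $R$. We will see that, up to summands, there are no others.

\subsection{Perturbing a differential}

The following Artin-Rees argument is in the spirit of Eisenbud's work on adic approximations of complexes \cite{E}.

\begin{slem}\label{perturb}
Let $\alpha:P\to Q$ be a chain map of perfect complexes, at least one of which has finite length homology, and let $n\ge1$. There is a $c\ge n$ with the following property. If $P'$ and $Q'$ are complexes with the same terms as $P$ and $Q$, whose differentials agree with the original ones modulo $\mfm^c$, then there is a chain map $\alpha':P'\to Q'$ with $\alpha'\equiv\alpha$ modulo $\mfm^n$.
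\end{slem}

\begin{proof}
Let $L=\Hom_R(P,Q)$, with differential $\partial$ and module of cycles $Z$. Its homology has finite length, so a power of $\mfm$ multiplies $Z$ into $\partial L$. By the Artin-Rees lemma there is an $s$ such that
\begin{equation}\label{AR}
Z\cap\mfm^jL\subset\partial(\mfm^{j-s}L)\qquad\text{for all }j\ge s.
\end{equation}
Take $c=n+s$, and let $\partial'$ be the differential on $L$ given by $P'$ and $Q'$. Then $(\partial-\partial')L\subset\mfm^cL$.

We claim that for each $j\ge c$ there is a $z\in\alpha+\mfm^nL^0$ with $\partial'z\in\mfm^jL$. For $j=c$, take $z=\alpha$. Suppose $z$ works for $j$, and put $w=\partial'z$. Then $\partial w=(\partial-\partial')w\in Z\cap\mfm^{j+c}L$, so \eqref{AR} gives $\partial w=\partial v$ with $v\in\mfm^{j+n}L^1$. Now $w-v\in Z\cap\mfm^jL$, so $w-v=\partial a$ with $a\in\mfm^{j-s}L^0\subset\mfm^nL^0$. Hence
\[\partial'(z-a)=v+(\partial-\partial')a\in\mfm^{j+n}L,\]
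and $z-a$ works for $j+1$.

By the claim, $\partial'\alpha\in\partial'(\mfm^nL^0)+\mfm^jL^1$ for all $j$. Krull's intersection theorem gives $\partial'\alpha=\partial'b$ for some $b\in\mfm^nL^0$, and we take $\alpha'=\alpha-b$.
\end{proof}

\subsection{The structure theorem}

The maps in a complex, viewed as endomorphisms of the sum of its terms, commute with one another because all of their products are zero. This lets us form their Koszul complex.

\begin{slem}\label{algebra}
Let $G=(0\to G_d\to\cdots\to G_0\to0)$ be any perfect complex. There are a finite free local $R$-algebra $\Lambda$ and nilpotent elements $\ul z=z_1,\dots,z_d$ of $\Lambda$ such that $G$ is a direct summand of $K(\ul z;\Lambda)$ as a complex of $R$-modules. Moreover, for every $c\ge1$:
\begin{enumerate}[label=\alph*)]
\item The elements $y_i=z_i+x_i^c$ form a system of parameters of $\Lambda$.
\item The complexes $K(\ul y;\Lambda)$ and $K(\ul z;\Lambda)$ have the same terms, and their differentials agree modulo $\mfm^c$.
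\item $K(\ul y;\Lambda)$ has a finite filtration by subcomplexes whose factors are copies of $K(x_1^c,\dots,x_d^c;R)$.
\end{enumerate}
\end{slem}

\begin{proof}
Let $V=G_0\oplus\cdots\oplus G_d$. Let $z_i$ act on $V$ as $\partial:G_i\to G_{i-1}$ on the summand $G_i$, and as zero on the other summands. Since $\partial^2=0$, this makes $V$ a module over $R[\ul z]/(\ul z)^2$. Define
\[\Lambda=R[\ul z]/(\ul z)^2\oplus V,\qquad\text{with }V^2=0.\]
This algebra is finite and free over $R$. The kernel of the natural map $\Lambda\to R$ is nilpotent, so $\Lambda$ is local and a) holds. Part b) is clear.

Let $\epsilon_0,\dots,\epsilon_d$ be a basis of $\mbz^{d+1}$. Grade $\Lambda$ by giving $R$ degree $0$, $z_i$ degree $\epsilon_i$, and $G_i$ degree $\epsilon_0+\epsilon_{i+1}+\cdots+\epsilon_d$. Give the Koszul generator $e_i$ degree $\epsilon_i$. The differential of $K(\ul z;\Lambda)$ then preserves degrees. The component of degree $\epsilon_0+\epsilon_1+\cdots+\epsilon_d$ has $i$th term $G_i\,e_1\wedge\cdots\wedge e_i$, and its differential is
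\[g\,e_1\wedge\cdots\wedge e_i\longmapsto(-1)^{i-1}\partial(g)\,e_1\wedge\cdots\wedge e_{i-1}.\]
After a change of signs, this direct summand is $G$.

For c), filter $\Lambda$ by the ideals $G_0\oplus\cdots\oplus G_i$ for $0\le i\le d$, followed by $V+(\ul z)$ and $\Lambda$. The factors are free $R$-modules on which $y_i$ acts as $x_i^c$.
\end{proof}

\begin{sthm}\label{structure}
Every short complex $G$ is a direct summand of $K(\ul y;\Lambda)$ for some finite free local $R$-algebra $\Lambda$ and some system of parameters $\ul y$ of $\Lambda$. This Koszul complex can be chosen to have a finite filtration by copies of $K(x_1^c,\dots,x_d^c;R)$ for some $c$.
\end{sthm}

\begin{proof}
Lemma \ref{algebra} gives chain maps $\iota:G\to K(\ul z;\Lambda)$ and $\pi:K(\ul z;\Lambda)\to G$ with $\pi\iota=1$. Since $G$ has finite length homology, Lemma \ref{perturb} applies to both, with $n=1$. For large $c$ we obtain chain maps $\iota':G\to K(\ul y;\Lambda)$ and $\pi':K(\ul y;\Lambda)\to G$ with $\pi'\iota'\equiv1$ modulo $\mfm$. By Nakayama's lemma, $\pi'\iota'$ is an automorphism of $G$.
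\end{proof}

If $R$ is Cohen-Macaulay, all of these Koszul complexes are resolutions, and taking $H_0$ gives the statement made in the introduction.

\begin{srmk}
The thick subcategory theorem of Hopkins and Neeman \cite{N} builds $G$ from $K(\ul x;R)$ using summands, extensions and shifts. In Theorem \ref{structure} no shifts are used.
\end{srmk}

\begin{scor}\label{intrinsic}
If $R$ has characteristic $p$, then $\ufte(R)$ is the supremum of $\fte_R(H_0(G))$ over all short complexes $G$.
\end{scor}

\begin{proof}
Each module $\Lambda/\mfq$ in Definition \ref{ufte} is $H_0$ of a short complex. By Theorem \ref{structure}, each $H_0(G)$ is a direct summand of such a module.
\end{proof}

For complete equidimensional rings, the modules $H_0(G)$ are the finite length modules of finite phantom projective dimension \cite{A}. Their test exponents for tight closure were studied by Hochster and Yao \cite{HY}.

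\section{Eventually split Frobenius actions}

From now on $R$ has characteristic $p$.

\subsection{Splitting exponents}

\begin{sdef}
The \textbf{splitting exponent} $\spl(X)\in\mbn\cup\{\infty\}$ of a Frobenius complex $X$ is the least $e$ for which there is a morphism $\rho:X_{e+1}\to X_e$ in $D(R)$ with
\[\rho\circ f^{e+1}=f^e:X\to X_e.\]
We say $X$ is \textbf{eventually split} if $\spl(X)<\infty$.
\end{sdef}

For a module, $\rho$ is simply an $R$-linear map. So $\spl(R)=0$ means that $R$ is F-split, and $\hsl(H)\le\spl(H)$ for an Artinian module $H$. The splitting exponent is unchanged by quasi-isomorphisms which commute with Frobenius. Applying $F^i_*$ to $\rho$ shows that $\spl(X_i)\le\spl(X)$, and that a morphism $\rho$ as in the definition exists for every $e\ge\spl(X)$.

Call a morphism $\alpha:Q\to X$ \textbf{nilpotent} if $f^n\alpha=0$ in $[Q,X_n]$ for some $n$. Part b) below is a version of the familiar fact that a pure map out of an Artinian module splits.

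\begin{sprop}\label{tests}
Let $X$ be a Frobenius complex and $e\in\mbn$.
\begin{enumerate}[label=\alph*)]
\item If $\spl(X)\le e$, then $f^e\alpha=0$ for every nilpotent morphism $\alpha:Q\to X$.
\item Suppose the cohomology of $X$ is bounded and Artinian, and is zero in degrees $\ge r$. If $\spl(X)>e$, there are a perfect complex $Q$ with $Q^i=0$ for $i>r$ and a morphism $\alpha:Q\to X$ such that $f^{e+1}\alpha=0$ and $f^e\alpha\ne0$.
\end{enumerate}
\end{sprop}

\begin{proof}
For every $n\ge\spl(X)$ the map $f^n$ factors through $f^{n+1}$. Part a) follows by descending induction on $n$.

For b), suppose there is no such $\alpha$. Choose a triangle
\[N\xrightarrow{\ \nu\ }X\xrightarrow{f^{e+1}}X_{e+1}.\]
The cohomology of $N$ lies in degrees $\le r$, so we may take $N$ to be a complex of free modules in degrees $\le r$. Fix bases for its terms. The minimal injective resolution $I$ of $X$ consists of finite sums of copies of the injective hull of $k$, so its terms are Artinian. Represent $f^e\nu$ by a chain map $\varphi:N\to I_e$.

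For a basis element $b$ of $N$, write $\partial b=\sum a_{bb'}b'$. A null-homotopy of $\varphi$ is a choice of elements $\xi_b\in I^{\deg b-1}$ such that
\[\varphi(b)=\partial\xi_b+\sum_{b'}a_{bb'}^{p^e}\,\xi_{b'}\qquad\text{for all }b.\]
With respect to the original module structure on $I$, this is a system as in Proposition \ref{compact}. Since $N$ is bounded above, any finite set of basis elements lies in a subcomplex $Q$ spanned by finitely many basis elements. We have $f^{e+1}\nu|_Q=0$, so $f^e\nu|_Q=0$ by assumption. Thus $\varphi|_Q$ is null-homotopic, and the equations indexed by the basis of $Q$ have a solution. By Proposition \ref{compact}, $\varphi$ is null-homotopic. Hence $f^e\nu=0$, and the triangle shows that $f^e$ factors through $f^{e+1}$. This contradicts $\spl(X)>e$.
\end{proof}

\subsection{Exact sequences}

\begin{slem}\label{extensions}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of Frobenius complexes with bounded Artinian cohomology, whose maps commute with Frobenius.
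\begin{enumerate}[label=\alph*)]
\item If $f^l:X'\to X'_l$ is zero in $D(R)$, then $\spl(X)\le\spl(X'')+l$.
\item If $f^l:X''\to X''_l$ is zero in $D(R)$, then $\spl(X)\le\spl(X')+l$.
\item If $f:X''\to X''_1$ is a quasi-isomorphism, then $\spl(X)\le\spl(X')$.
\end{enumerate}
\end{slem}

\begin{proof}
We may assume the right side is finite. Let $\alpha:Q\to X$ be nilpotent. By Proposition \ref{tests} b), it suffices to show that the stated power of $f$ kills $\alpha$. Write $\delta:X''_n[-1]\to X'_n$ for the connecting morphisms, which commute with $f$.

For a), put $s=\spl(X'')$. The image of $f^s\alpha$ in $[Q,X''_s]$ is zero. So $f^s\alpha$ lifts to $X'_s$, where it is killed by $f^l$.

For b), $f^l\alpha$ lifts to some $\alpha':Q\to X'_l$. For large $n$, the image of $f^n\alpha'$ in $[Q,X_{l+n}]$ is zero, so $f^n\alpha'$ factors through $\delta$ and is killed by $f^l$. Thus $\alpha'$ is nilpotent, and it is killed by $f^{\spl(X')}$.

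For c), the image of $\alpha$ in $[Q,X'']$ is nilpotent and hence zero, so $\alpha$ lifts to some $\alpha':Q\to X'$. For large $n$ we have $f^n\alpha'=\delta\beta$ with $\beta:Q\to X''_n[-1]$, and $\beta=f^n\beta_0$ for some $\beta_0:Q\to X''[-1]$. Then $\alpha'-\delta\beta_0$ is a nilpotent lift of $\alpha$, and it is killed by $f^{\spl(X')}$.
\end{proof}

\begin{sprop}\label{one module}
Write $H^i=H^i_\mfm(R)$ and let $j<d$ be an integer. Assume the following.
\begin{enumerate}
\item[$(*)$] Frobenius is nilpotent on $H^i$ for $i<j$. For $j<i<d$, either Frobenius is nilpotent on $H^i$, or $k$ is perfect and $H^i/0^F_{H^i}$ has finite length.
\end{enumerate}
Then $\spl(T_R)\le\spl(H^j)+\sum_{i<d,\ i\ne j}\hsl(H^i)$.
\end{sprop}

\begin{proof}
Filter $T$ by the subcomplexes $\tau^{\le i}C$. The $i$th factor maps to $H^i[-i]$ by a quasi-isomorphism which commutes with Frobenius. Applying Lemma \ref{extensions} a) to $\tau^{\le j}C/\tau^{<i}C$ for $i=j-1,\dots,0$ gives
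\[\spl(\tau^{\le j}C)\le\spl(H^j)+\sum_{i<j}\hsl(H^i).\]
For $j<i<d$, refine the $i$th step of the filtration into two steps, with factors quasi-isomorphic to $0^F_{H^i}[-i]$ and $W[-i]$, where $W=H^i/0^F_{H^i}$. By Lemma \ref{extensions} b), the first step raises the splitting exponent by at most $\hsl(H^i)$. Frobenius is injective on $W$, and $f^n(\mfm W)\subset\mfm^{[p^n]}W=0$ for large $n$. So $W$ is zero or is a finite dimensional vector space over the perfect field $k$, and $f$ is bijective on it. By Lemma \ref{extensions} c), the second step does not raise the splitting exponent.
\end{proof}

\section{Finite Frobenius test exponents}

Throughout this section, $h=\hsl(H^d_\mfm(R))$.

\subsection{The necessary and sufficient condition}

For a perfect complex $Q$, the module $[Q,R_e]$ is a submodule of $\coker((Q^1)^*\to(Q^0)^*)\otimes_RR_e$, and the two are equal if $Q^{-1}=0$. In particular, if $G$ is perfect and $G_i=0$ for $i<0$, then
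\begin{equation}\label{hzero}
[G^*,R_e]=H_0(G)\otimes_RR_e.
\end{equation}
If $u\in H_0(G)$ corresponds to $\beta:G^*\to R$, then $u^{p^e}$ corresponds to $f^e\beta$.

\begin{sthm}\label{the condition}
We have $\max\{\spl(T_R),h\}\le\ufte(R)\le\spl(T_R)+h$. In particular, $\ufte(R)<\infty$ if and only if $T_R$ is eventually split.
\end{sthm}

\begin{proof}
We begin with the upper bound, and assume $s=\spl(T)$ is finite. Let $G$ be a short complex, put $Q=G^*$, and let $u\in H_0(G)$ satisfy $u^{p^n}=0$ for some $n$. By \eqref{hzero} and Lemma \ref{truncation} b), $u$ corresponds to a nilpotent morphism $\alpha:Q\to C$. Its image in $\Hom_R(Q^d,H^d_\mfm(R))$ takes values in $0^F_{H^d_\mfm(R)}$, so is killed by $f^h$. By Lemma \ref{truncation} a), $f^h\alpha$ comes from a morphism $\alpha':Q\to T_h$. The injectivity in that lemma shows that $\alpha'$ is nilpotent. Hence $f^s\alpha'=0$ by Proposition \ref{tests} a), and so $u^{p^{s+h}}=0$.

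For the lower bound, we have $h\le\fte(R)\le\ufte(R)$ by \cite{HQ19}. Now suppose $\spl(T)>e$. We will construct $\Lambda$ and $\mfq$ with $\fte_R(\Lambda/\mfq)>e$. Call a morphism $\alpha$ to a Frobenius complex a \textbf{witness} if $f^{e+1}\alpha=0$ and $f^e\alpha\ne0$.

\medskip
\noindent\textit{Step 1: there is a witness $\beta:Q\to R$ such that $Q$ is perfect, lies in degrees $\le d$, and has finite length cohomology.}

Proposition \ref{tests} b) gives a witness $P\to T$ with $P$ perfect and in degrees $\le d$. By Lemma \ref{truncation} a), the composite $P\to C$ is also a witness. Choose a triangle $N\to C\xrightarrow{f^{e+1}}C_{e+1}$ and lift this witness to $P\to N$. The cohomology of $N$ is $\mfm$-power torsion, so every morphism from a perfect complex to $N$ is killed by a power of $\mfm$. Therefore $P\to N$ extends to the cone of $x_1^l:P\to P$ for some $l\ge1$. This cone is again perfect and in degrees $\le d$. Repeating with $x_2,\dots,x_d$, we obtain a factorization $P\to Q\to N$, where $Q$ is perfect, lies in degrees $\le d$, and has finite length cohomology.

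The composite $Q\to N\to C$ is killed by $f^{e+1}$. It is not killed by $f^e$, because its restriction to $P$ is not. By Lemma \ref{truncation} b), it gives a witness $\beta:Q\to R$, which we represent by a chain map.

\medskip
\noindent\textit{Step 2: passing to a Koszul complex on nilpotent elements.}

Let $Q^{\ge0}$ be the subcomplex $Q^0\to\cdots\to Q^d$ of $Q$. By the remarks before the theorem, $[Q,R_e]\to[Q^{\ge0},R_e]$ is injective. Apply Lemma \ref{algebra} to the dual of $Q^{\ge0}$, and put $K=K(\ul z;\Lambda)$. Then $Q^{\ge0}$ is a direct summand of $K^*$. If $\gamma$ is the composite $K^*\to Q^{\ge0}\to Q$, it follows that $f^e\beta\gamma\ne0$.

The chain map $\beta\gamma$ is an element $u\in K_0=\Lambda$, and by \eqref{hzero} we have $u\otimes1\ne0$ in $H_0(K)\otimes_RR_e$. This module is finitely generated over the Noetherian local ring $R_e$. By Krull's intersection theorem, there is an $n\ge1$ such that
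\begin{equation}\label{survives}
u\otimes1\ne0\quad\text{in}\quad H_0(K/\mfm^nK)\otimes_RR_e.
\end{equation}

\noindent\textit{Step 3: passing to a system of parameters.}

Since $Q$ has finite length cohomology, Lemma \ref{perturb} applies to $\gamma$ and $n$. Let $c\ge n$ be the resulting integer. Put $y_i=z_i+x_i^c$ and $K'=K(\ul y;\Lambda)$. There is a chain map $\gamma':(K')^*\to Q$ with $\gamma'\equiv\gamma$ modulo $\mfm^n$.

Let $\mfq=(\ul y)$, a parameter ideal of $\Lambda$, and let $v\in H_0(K')=\Lambda/\mfq$ be the class of $\beta\gamma'$. Then $v^{p^{e+1}}=0$, because $f^{e+1}\beta=0$. On the other hand, $K'/\mfm^nK'=K/\mfm^nK$ and $\beta\gamma'\equiv u$ modulo $\mfm^n$, so $v^{p^e}\ne0$ by \eqref{survives}. Thus $\fte_R(\Lambda/\mfq)>e$.
\end{proof}

\subsection{Parameter ideals in power series rings}

To detect the splitting of a single local cohomology module, we need to encode only one matrix, and this can be done with one polynomial in four variables. The encoding is modeled on the constructions of ideals with few generators and large projective dimension in \cite{Bu}, \cite{K} and \cite{Mc}.

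\begin{sthm}\label{power series}
Let $S=R[[t_1,\dots,t_n]]$.
\begin{enumerate}[label=\alph*)]
\item For every $n\ge0$, we have $\fte(S)\le\spl(T_R)+h$.
\item If $n\ge4$, then $\spl(H^j_\mfm(R))\le\fte(S)$ for every $j<d$.
\end{enumerate}
\end{sthm}

\begin{proof}
For a), we may replace $S$ by $R'=R[\ul t]_{(\mfm,\ul t)}$, which has the same completion. Let $E=H^n_{(\ul t)}(\mbf_p[\ul t])$. It has a basis of monomials with negative exponents, which Frobenius raises to their $p$th powers. The map $E\to E_1$ has an $\mbf_p[\ul t]$-linear left inverse $\kappa$, which takes the $p$th root of each basis monomial that has one and kills the others.

The \v{C}ech complex of $R'$ on $\ul x,\ul t$ is quasi-isomorphic to $C\otimes_{\mbf_p}E[-n]$, compatibly with Frobenius. Hence $T_{R'}\simeq T_R\otimes_{\mbf_p}E[-n]$. If $\rho$ is as in the definition of $\spl(T_R)$, then $\rho\otimes\kappa$ shows that $\spl(T_{R'})\le\spl(T_R)$. Frobenius sends distinct basis monomials to distinct basis monomials, so the top local cohomology $H^d_\mfm(R)\otimes_{\mbf_p}E$ has HSL number $h$. Now apply Theorem \ref{the condition} to $R'$.

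For b), put $H=H^j_\mfm(R)$, suppose $\spl(H)>e$, and let $q=p^e$ and $q'=p^{e+1}$. We will find a parameter ideal $\mfq\subset S$ and $v\in S$ such that $v^{q'}\in\mfq^{[q']}$ and $v^q\notin\mfq^{[q]}$.

\medskip
\noindent\textit{Step 1: a system of linear equations.}

Apply Proposition \ref{tests} b) to $H$ with $r=1$, and let $A$ be the matrix of $(Q^1)^*\to(Q^0)^*$. We obtain vectors $\eta$ and $\xi$ with entries in $H$ such that
\begin{equation}\label{system}
A^{[q']}\xi=f^{e+1}(\eta),\qquad\text{while}\quad A^{[q]}\zeta=f^e(\eta)\quad\text{has no solution $\zeta$ with entries in $H$.}
\end{equation}
After adding zero columns, we may assume that $A$ has $a\ge2$ columns. Choose $l\ge1$ such that $x_i^l\xi=0$ for all $i$. Append to $A$ the rows of the $a\times a$ scalar matrices $x_1^l,\dots,x_d^l$, and append the same number of zeros to $\eta$. Say $A$ now has $b$ rows. Then \eqref{system} still holds. Moreover, the second equation has no solution even with entries in $H^j_{(x_1,\dots,x_j)}(R)$. Indeed, the new rows force a solution to be $\mfm$-power torsion, so its entries would lie in $H$ by Proposition \ref{NS}.

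Write $H^j_{(x_1,\dots,x_j)}(R)$ as the direct limit of the modules $R/J$, where $J=(x_1^m,\dots,x_j^m)$. (If $j=0$, then $J=0$.) Represent $\eta$ by $u\in R^b$ modulo $J$, with zeros in the appended positions, and represent $\xi$ by $w\in R^a$ modulo $J^{[q']}$. For large $m$ the first equation of \eqref{system} holds at this stage of the limit, so
\begin{equation}\label{dies}
A^{[q']}w\equiv u^{[q']}\pmod{J^{[q']}},\qquad\text{and in particular}\quad x_{j+1}^{lq'}w\equiv0\pmod{J^{[q']}}.
\end{equation}
The vector $u^{[q]}$ is not in the image of $A^{[q]}$ modulo $J^{[q]}$. By Krull's intersection theorem, there is a $c\ge l$ such that
\begin{equation}\label{lives}
u^{[q]}\notin A^{[q]}R^a+\mfa^{[q]}R^b,\qquad\text{where }\mfa=J+(x_{j+1}^c,\dots,x_d^c).
\end{equation}

\noindent\textit{Step 2: the parameter ideal.}

For $1\le r\le b$ and $1\le i\le a$, set
\[\mu_r=t_1^{r-1}t_2^{b-r},\qquad\nu_i=t_3^{i-1}t_4^{a-i},\qquad\nu_i'=t_3^{a-i}t_4^{i-1},\qquad\nu=(t_3t_4)^{a-1}.\]
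No $\mu_r$ divides another. We have $\nu_i\nu_i'=\nu$, and $\nu_i\nu'_{i'}\in(t_3^a,t_4^a)$ for $i\ne i'$. Define
\[g=\sum_{r,i}A_{ri}\,\mu_r\nu_i',\qquad v=\nu\sum_ru_r\mu_r,\qquad I=(t_1^b,t_2^b,t_3^a,t_4^a,t_5,\dots,t_n),\]
\[\mfq=\left(x_1^m,\dots,x_j^m,\ x_{j+1}^c+g,\ x_{j+2}^c,\dots,x_d^c\right)+I.\]
Here we use $j<d$. The ideal $\mfq$ has $d+n$ generators. Since $g\in(t_3,t_4)$, its radical is the maximal ideal of $S$, so it is a parameter ideal.

By \eqref{dies}, the following congruences hold modulo $J^{[q']}S+I^{[q']}$:
\[(x_{j+1}^c+g)^{q'}\sum_iw_i\nu_i^{q'}\ \equiv\ g^{q'}\sum_iw_i\nu_i^{q'}\ \equiv\ \nu^{q'}\sum_{r,i}A_{ri}^{q'}w_i\,\mu_r^{q'}\ \equiv\ v^{q'}.\]
Thus $v^{q'}\in\mfq^{[q']}$.

Suppose $v^q\in\mfq^{[q]}$. Then $v^q\equiv g^q\theta$ modulo $\mfa^{[q]}S+I^{[q]}$ for some $\theta\in S$. Let $\theta_i\in R$ be the coefficient of $\nu_i^q$ in $\theta$. The monomial $(\mu_r\nu)^q$ does not lie in $I^{[q]}$, and comparing its coefficients on the two sides gives
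\[u_r^q\equiv\sum_iA_{ri}^q\theta_i\pmod{\mfa^{[q]}}\qquad\text{for }1\le r\le b.\]
This contradicts \eqref{lives}. Hence $\fte(S)>e$.
\end{proof}

\begin{scor}\label{one degree}
Let $j<d$. Suppose Frobenius is nilpotent on $H^i_\mfm(R)$ for all $i<d$ other than $j$, or more generally that condition $(*)$ of Proposition \ref{one module} holds. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $H^j_\mfm(R)$ is eventually split.
\item $\ufte(R)<\infty$.
\item $\fte(R[[t_1,\dots,t_n]])$ is bounded independently of $n$.
\item $\fte(R[[t_1,\dots,t_4]])<\infty$.
\end{enumerate}
More precisely, for every $n\ge4$,
\[\spl(H^j_\mfm(R))\le\fte(R[[t_1,\dots,t_n]])\le\spl(H^j_\mfm(R))+\sum_{i\ne j}\hsl(H^i_\mfm(R)).\]
\end{scor}

\begin{proof}
By Proposition \ref{one module}, a) implies that $T_R$ is eventually split. This is equivalent to b) by Theorem \ref{the condition}, and implies c) by Theorem \ref{power series} a). Clearly c) implies d), and d) implies a) by Theorem \ref{power series} b). The same results give the inequalities.
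\end{proof}

For example, if $R$ is F-injective and $H^j_\mfm(R)$ is its only nonzero lower local cohomology module, then $\fte(R[[t_1,\dots,t_4]])=\spl(H^j_\mfm(R))$.

\subsection{Applications}

Following \cite{M}, $R$ is \textbf{generalized weakly F-nilpotent} if $H^i_\mfm(R)/0^F_{H^i_\mfm(R)}$ has finite length for all $i<d$. Maddox proved that $\fte(R)<\infty$ for these rings. The class is not closed under adjoining a variable, but the conclusion persists.

\begin{scor}
If $R$ is generalized weakly F-nilpotent, then $\ufte(R)<\infty$, and $\fte(R[[t_1,\dots,t_n]])$ is bounded independently of $n$.
\end{scor}

\begin{proof}
Choose a flat local extension $R\to R'$ of Noetherian rings such that $R'/\mfm R'$ is a perfect field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. The local cohomology modules of $R'$ are $H^i_\mfm(R)\otimes_RR'$, and Frobenius is nilpotent on $0^F_{H^i_\mfm(R)}\otimes_RR'$. So $R'$ is generalized weakly F-nilpotent. Proposition \ref{one module} with $j=-1$ and Theorem \ref{the condition} give $\ufte(R')<\infty$. Short complexes over $R$ remain short over $R'$, so $\ufte(R)\le\ufte(R')$ by Corollary \ref{intrinsic} and faithful flatness. Hence $T_R$ is eventually split, and Theorem \ref{power series} a) applies.
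\end{proof}

Because the criterion asks for a single morphism, it spreads out.

\begin{scor}
Suppose $R$ is F-finite and equidimensional. Then $U=\{\mfp\in\spec(R)\mid\ufte(R_\mfp)<\infty\}$ is open, and $\ufte(R_\mfp)$ is bounded on $U$.
\end{scor}

\begin{proof}
By \cite[Remark 13.6]{G}, $R$ has a dualizing complex $\omega$, which we normalize to have its lowest cohomology in degree $0$. Put $D(e)=\mathbf{R}\!\Hom_R(R_e,\omega)$ and $\Omega(e)=\tau^{>0}D(e)$. These are bounded complexes with finitely generated cohomology, and Frobenius makes them into inverse systems. Since $R$ is equidimensional and catenary, local duality identifies the Matlis dual of the system $\Omega(e)_\mfp$ with a shift of the system $(T_{R_\mfp})_e$. Likewise, $H^0(D(e))_\mfp$ is dual to the top local cohomology of $(R_\mfp)_e$.

For bounded complexes $Y,Y'$ with finitely generated cohomology over $R_\mfp$, the module of morphisms from the Matlis dual of $Y'$ to that of $Y$ is the completion of $[Y,Y']$. Therefore $\spl(T_{R_\mfp})\le e$ if and only if the class of the transition map $\Omega(e)\to\Omega(0)$ in the finitely generated module
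\[\coker\big([\Omega(e),\Omega(e+1)]\to[\Omega(e),\Omega(0)]\big)\]
vanishes at $\mfp$. Similarly, the top local cohomology of $R_\mfp$ has HSL number at most $e$ if and only if $H^0(D(e))$ and $H^0(D(e+1))$ have the same image in $H^0(D(0))$ at $\mfp$. So the set $U_e$ of primes satisfying both conditions is open. The sets $U_e$ ascend, and their union is $U$ by Theorem \ref{the condition}. Since $\spec(R)$ is Noetherian, $U=U_e$ for some $e$, and then $\ufte(R_\mfp)\le2e$ on $U$.
\end{proof}

We finish with two uses of the necessary condition. Both come from gluing two schemes along a closed subscheme, a device also used in \cite{QS}.

\begin{sprop}\label{gluing}
Let $(B,\mfn)$ be a complete Cohen-Macaulay local ring of characteristic $p$, and let
\[S=B[[y_1,y_2,z_1,z_2,t_1,\dots,t_4]]/(y_1z_1,y_1z_2,y_2z_1,y_2z_2).\]
Then $\spl(B)\le\fte(S)$. Consequently $\fte_B(B/I)\le\fte(S)$ for every ideal $I\subset B$.
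\end{sprop}

\begin{proof}
Write $S=R[[t_1,\dots,t_4]]$, and put $m=\dim(B)$ and $H=H^m_\mfn(B)$. The ring $R$ has dimension $m+2$, and the exact sequence
\[0\to R\to B[[y_1,y_2]]\times B[[z_1,z_2]]\to B\to0\]
gives $H^{m+1}_\mfm(R)\simeq H$, compatibly with Frobenius. Suppose $e=\fte(S)$ is finite. By Theorem \ref{power series} b), there is a $B$-linear map $\rho:H_{e+1}\to H_e$ with $\rho f^{e+1}=f^e$.

Every $p^e$-linear map $H\to H$ has the form $bf^e$ for a unique $b\in B$. Indeed, $f^e$ identifies the $e$th Frobenius pullback of $H$ with $H$, and $\Hom_B(H,H)=B$ (compare \cite{LS}). For $w\in B$ we may therefore define $\psi(w)\in B$ by
\[\rho(wf^{e+1}(\eta))=\psi(w)f^e(\eta)\qquad\text{for all }\eta\in H.\]
Then $\psi:B_{e+1}\to B_e$ is $B$-linear and $\psi(1)=1$, so $\spl(B)\le e$. The last assertion follows from Proposition \ref{tests} a) and \eqref{hzero}, applied to a presentation of $B/I$.
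\end{proof}

\begin{sex}
Let $B$ be the completion at the vertex of a normal homogeneous coordinate ring of a supersingular elliptic curve. By \cite[Theorem 2.4]{B}, the numbers $\fte_B(B/I)$ are unbounded as $I$ runs over the $\mfn$-primary ideals. So the ring $S$ of Proposition \ref{gluing} is complete, reduced and equidimensional, and $\fte(S)=\infty$. In particular, the conditions in Corollary \ref{one degree} can fail.
\end{sex}

\begin{sex}
Quy and Shimomoto ask, in the last section of \cite{QS}, whether $\fte(S/xS)=0$ implies $\fte(S)=0$ when $x$ is a nonzerodivisor. The answer is no. Singh \cite{Si} gives a two-dimensional normal graded ring which is not F-pure, and whose quotient by a homogeneous element $x$ is a Stanley-Reisner ring. Let $B$ be its completion at the vertex and form $S$ as in Proposition \ref{gluing}. Then $x$ is a nonzerodivisor on $S$. The quotient $S/xS$ is a completed Stanley-Reisner ring, so it is F-pure and all of its ideals are Frobenius closed. But $B$ is not F-split, so $\fte(S)\ge\spl(B)>0$.
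\end{sex}

\end{document}
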